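\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\walls}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\pnest}{\sqsubset}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\pc}{Pc}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sym}{Sym}

\title{Hierarchical hyperbolicity of Coxeter groups via congruent roots}
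\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cashen, Chu, and Tao proved that a finitely generated Coxeter group is
hierarchically hyperbolic relative to certain affine parabolic
subgroups, that it has a colorable hierarchically hyperbolic subgroup
of finite index, and that it is itself hierarchically hyperbolic
exactly when all of its irreducible affine parabolic subgroups are
hyperoctahedral. We give short proofs of these theorems. Hyperbolicity
of the coordinate spaces, consistency, and bounded geodesic image all
follow from one elementary lemma, which is proved by subtracting two
roots that are congruent modulo a large integer. One construction
yields both the relative and the absolute structures.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The parabolic subgroups of a Coxeter group behave much like the
subsurfaces of a surface: two of them may be nested, may commute, or
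may be in general position. Hierarchical hyperbolicity
\cite{BHS17,BHS19} is the framework in which such a pattern controls
large scale geometry. Cashen, Chu, and Tao \cite{CCT} recently showed
that Coxeter groups fit this framework, with the affine parabolic
subgroups as the only source of trouble. The four theorems below are
theirs \cite[Theorems~1.1, 1.2, 1.4, 1.5]{CCT}. The contribution of
this paper is a simpler proof.

Throughout, $(W,S)$ is a Coxeter system with $S$ finite, ``HHG''
abbreviates ``hierarchically hyperbolic group'', and an irreducible
affine Coxeter group has \emph{higher rank} if its rank is at least 3.

\begin{theorem}\label{thm:relative}
The group $W$ has a relative HHG structure whose peripheral domains
are its irreducible higher rank affine parabolic subgroups.
\end{theorem}

The coordinate space of a peripheral domain is the Euclidean space on
which the subgroup acts. To remove the domain one splits this space
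into lines. A subgroup of finite index preserves such splittings.

\begin{theorem}\label{thm:virtual}
Some finite index subgroup of $W$ is a colorable HHG.
\end{theorem}

The whole group preserves a splitting into lines when the affine
subgroup is \emph{hyperoctahedral}, meaning that its linear parts are
signed permutation matrices in some basis.

\begin{theorem}\label{thm:refined}
The group $W$ has a relative HHG structure whose peripheral domains
are just those irreducible higher rank affine parabolic subgroups that
are not hyperoctahedral.
\end{theorem}

The remaining peripheral domains cannot be avoided.

\begin{theorem}\label{thm:sharp}
These four conditions are equivalent.
\begin{enumerate}
\item $W$ is an HHG.
\item $W$ carries a coarsely equivariant coarse median.
\item All irreducible higher rank affine parabolic subgroups of $W$
are hyperoctahedral.
\item None of $\widetilde A_2$, $\widetilde A_n$ $(n\geq4)$,
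$\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$,
$\widetilde F_4$, $\widetilde G_2$ is an induced subdiagram of the
Coxeter diagram.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:relative} in \cite{CCT} builds on the
companion paper \cite{CCTmodels}. From there it takes a
characterization of Morse geodesics, hyperbolicity of a coned off
Davis complex, projection estimates, and a form of the
Caprace--Przytycki Grid Lemma \cite[Lemma~2.8]{CM}, which in turn
rests on a theorem of Caprace \cite[Theorem~8]{Cap}. We use none of
these. There are three simplifications.

The main one is Lemma~\ref{lem:crossing}, a relative of the Grid Lemma
with a half-page proof. Walls cross at only finitely many angles.
Hence, if two roots are congruent modulo a large integer, then every
wall crossing both of their walls is orthogonal to their difference.
That difference can be moved into the antidominant cone, where the
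roots orthogonal to it can be read off the Coxeter diagram. We define
the coordinate spaces in terms of sets of walls, so that their
hyperbolicity and the main axioms follow directly from this lemma.

Second, we take domains to be sets of pairwise orthogonal ``atoms'',
and allow each Euclidean space to be split into atoms in any invariant
way. Theorems~\ref{thm:relative}--\ref{thm:refined} then correspond
to three choices of splitting. This replaces the promotion procedure
of \cite[Appendix~A]{CCT}, which follows \cite{BR}.

Third, we show that an equivariant coarse median restricts to every
irreducible affine parabolic subgroup. Thus Theorem~\ref{thm:sharp}
needs no passage to highest virtually Abelian subgroups as in
\cite{AH,CCT}. A convexity argument in Appendix~\ref{sec:median} then
replaces the differentiation argument of \cite[Appendix~B]{CCT}.
Earlier forms of this obstruction appear in \cite{HagCrystal,PS,AH}.

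\medskip

Several ideas are borrowed. From \cite{CCT,CCTmodels} we keep the
overall design: parabolic subgroups index the coordinate spaces,
proper parabolic subgroups are collapsed, normalizers give the
relative projections, and the finite index subgroup is a congruence
subgroup. Our arguments for large links, partial realization, and
colorability adapt theirs. That the difference of two nested roots
lies in the imaginary cone is due to Dyer, Howlett, and Fu, see
\cite{Dyer,Fu}; we reprove what we need. The last step of
Lemma~\ref{lem:crossing} is a case of Vinberg's trichotomy
\cite[Theorem~4.3]{Kac}. Sorting walls into finitely many noncrossing
families goes back at least to \cite{DJ}. Deducing hyperbolicity from
the absence of grids, and projection estimates from crossing walls,
is familiar for cube complexes \cite{Hag,Gen,BHS17}.

Our top level space differs from that of \cite{CCT}, and we do not
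reprove the results of \cite{CCTmodels} about the latter. The four
theorems do not involve this choice.

\section{Preliminaries}\label{sec:prelim}
\subsection{Coxeter groups}
Facts stated here without a reference are standard, see
\cite{BB,Davis,Hum}.

The group $W$ acts on $\R^S$ preserving the form
$\form{e_s}{e_t}=-2\cos(\pi/m_{st})$, by $sv=v-\form{v}{e_s}e_s$.
A \emph{root} is a vector $\alpha=we_s$, and its reflection is
$r_\alpha=wsw^{-1}$. The coefficients of a root are all nonnegative,
written $\alpha>0$, or all nonpositive. The only positive root that
$s$ makes negative is $e_s$. The \emph{height} $\height(v)$ of a
vector is the sum of its coefficients.

Put $H_\alpha:=\{w\in W\mid w^{-1}\alpha>0\}$. We identify $r_\alpha$
with the partition $W=H_\alpha\sqcup H_{-\alpha}$ and call it a
\emph{wall}, so it makes sense for a wall to lie in a subgroup. A wall
\emph{cuts} a set that meets both of its sides. Two walls
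\emph{cross} if each side of one meets each side of the other. Let
$\walls(x,y)$ be the set of walls separating $x$ from $y$. The word
metric is $d(x,y)=|\walls(x,y)|$. Let $[x,y]$ be the set of vertices
on word geodesics from $x$ to $y$. No wall separates a point of
$[x,y]$ from $\{x,y\}$.

We need two basic facts from Brink and Howlett \cite{BH}; see also
\cite[Section~4.5]{BB} and \cite[Lemma~3.2]{Fu}.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R:finite} The set $\Theta$ of numbers in $[-2,2]$ of the
form $\form{\alpha}{\beta}$, for roots $\alpha,\beta$, is finite.
\item\label{R:nested} If $\form{\alpha}{\beta}\geq2$ then one of
$H_\alpha$, $H_\beta$ contains the other. In particular,
$|\form{\alpha}{\beta}|<2$ if $r_\alpha$ and $r_\beta$ cross.
\end{enumerate}
Only finitely many positive roots have height below a given bound.
Indeed, a positive root $\gamma$ has $\form{\gamma}{e_s}>0$ for some
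$s$. Unless $\gamma=e_s$, the root $s\gamma$ is positive, and its
height is smaller by at least the least positive element of $\Theta$.

For $T\subset S$, the subgroup $W_T:=\langle T\rangle$ is
\emph{special}, and its conjugates are \emph{parabolic} of \emph{rank}
$|T|$. We have $r_\alpha\in W_T$ if and only if $\alpha\in\R^T$. A
\emph{residue} $R=wW_T$ is cut by exactly the walls in $wW_Tw^{-1}$.
Each $x\in W$ has a \emph{gate} in $R$: the unique $p\in R$ such that
no wall of $\walls(x,p)$ cuts $R$. The walls of $\walls(x,p)$
therefore separate $x$ from $R$.

Intersections of parabolic subgroups are parabolic, so each subset $X$
of $W$ lies in a least parabolic subgroup $\pc(X)$. The parabolic
subgroups of $W$ contained in $W_T$ are those of $(W_T,T)$, and the
proper ones have smaller rank. Every wall in a parabolic subgroup $Q$
lies in one irreducible factor of $Q$. Hence so does every irreducible
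parabolic subgroup of $Q$. Let $D$ be the largest order of a finite
parabolic subgroup.

Suppose $W_T$ is irreducible. It is finite if and only if the form is
positive definite on $\R^T$. It is \emph{affine} if and only if the
form is positive semidefinite and degenerate there. In the affine case
its proper parabolic subgroups are finite, and it acts faithfully,
properly, and cocompactly on a Euclidean space $\mathbb{E}_T$ of
dimension $|T|-1$. The linear part of this action is the action on
$\R^T$ modulo the radical of the form. Its image, the \emph{point
group}, is the corresponding finite Weyl group, and acts irreducibly.

\subsection{Infinite irreducible parabolic subgroups}
Let $\cP$ be the set of infinite irreducible parabolic subgroups. For
$P\in\cP$, write $P^\perp$ for its centralizer. Let $T^\perp$ be the
set of elements of $S\smallsetminus T$ commuting with all of $T$.

\begin{theorem}[{Deodhar \cite{Deo}; see \cite[Lemma~3.3]{CMR}}]
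\label{thm:deodhar}
Each $P\in\cP$ is conjugate to only one special subgroup $W_T$. If
$P=wW_Tw^{-1}$ then $P^\perp=wW_{T^\perp}w^{-1}$, and the normalizer
of $P$ is $P\times P^\perp$.
\end{theorem}

Consequently, the \emph{product region}
\[R_P:=\{x\in W\mid x^{-1}Px\text{ is special}\}\]
is the residue $wW_{T\cup T^\perp}=(P\times P^\perp)w$. The walls that
cut it are those in $P\times P^\perp$.

\begin{lemma}\label{lem:helly}
If any two of $P_1,\dots,P_k\in\cP$ commute or are related by
inclusion, then $\bigcap_i R_{P_i}\neq\emptyset$.
\end{lemma}
\begin{proof}
Induct on $k$, over all Coxeter systems. We may assume that $P_1$ is
maximal in the list and, after conjugating, that $P_1=W_T$. The others
lie in $W_{T\cup T^\perp}$, so by induction one element of this group
conjugates them all to special subgroups. That element normalizes
$P_1$.
\end{proof}

\subsection{Hyperoctahedrality}
An irreducible affine Coxeter group is \emph{hyperoctahedral} if its
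point group permutes $\{\pm v_1,\dots,\pm v_n\}$ for some basis
$v_1,\dots,v_n$. Such a basis is orthogonal, because an irreducible
representation has only one invariant inner product up to scale.

\begin{lemma}\label{lem:types}
The hyperoctahedral irreducible higher rank affine types are
$\widetilde B_n$, $\widetilde C_n$, $\widetilde D_n$, and
$\widetilde A_3$.
\end{lemma}
\begin{proof}
The Weyl groups $W(B_n)=W(C_n)$ and $W(D_n)$ consist of signed
permutations, and $A_3=D_3$. Conversely, let $F$ be an irreducible
reflection group of signed permutations, with $n\geq2$. Each of its
reflections changes one sign or has the form
$v_i\leftrightarrow\pm v_j$. By irreducibility the pairs $\{i,j\}$
that occur form a connected graph on $\{1,\dots,n\}$. Adjusting signs
along a spanning tree gives $\sym_n\leq F$. As $\sym_n$ fixes a
nonzero vector, $F$ contains a further reflection. Hence $F$ contains
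$W(D_n)$, which has index 2 in $W(B_n)$.
\end{proof}

\subsection{Hierarchical hyperbolicity}
We use the same axioms as \cite[Section~2.4]{CCT}, namely those of
\cite[Section~1C]{BHS19} with coarsely surjective projections.

\begin{definition}\label{def:HHS}
A \emph{relative HHS structure} on a quasigeodesic space $X$ consists
of a constant $E$, a set $\mathfrak S$ of \emph{domains}, geodesic
spaces $(\cC U,\delta_U)$, and maps $\pi_U\colon X\to\cC U$ for
$U\in\mathfrak S$, subject to the axioms below. Some $\nest$--minimal
domains are designated \emph{peripheral}. For all other domains,
$\cC U$ is $E$--hyperbolic. We omit $\pi_U$ inside $\delta_U$.
\begin{enumerate}
\item\emph{Projections.} Each $\pi_U$ is $(E,E)$--coarsely Lipschitz
with $E$--dense image.
\item\emph{Nesting.} $\mathfrak S$ has a partial order $\nest$ with a
greatest element. We write $\pnest$ for the strict order.
\item\emph{Finite complexity.} Chains have at most $E$ elements.
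\item\emph{Orthogonality.} There is a symmetric, antireflexive
relation $\perp$ such that $U\nest V\perp Y$ implies $U\perp Y$. In
particular, orthogonal domains are not nested. Domains that are
neither nested nor orthogonal are \emph{transverse}, written
$U\pitchfork V$.
\item\emph{Containers.} If $U\pnest V$ and some domain is nested in
$V$ and orthogonal to $U$, then all such domains are nested in a
single $Y\pnest V$.
\item\emph{Consistency.} When $U\pnest V$ or $U\pitchfork V$ there is
a nonempty set $\rho^U_V\subset\cC V$ of diameter at most $E$. If
$U\nest V$ then $\delta_Y(\rho^U_Y,\rho^V_Y)\leq E$ whenever both sets
are defined. If $U\pitchfork V$ then
$\min\{\delta_U(x,\rho^V_U),\delta_V(x,\rho^U_V)\}\leq E$ for all $x$.
\item\emph{Bounded geodesic image.} If $U\pnest V$ and
$\delta_U(x,y)>E$, then all geodesics from $\pi_V(x)$ to $\pi_V(y)$
come within $E$ of $\rho^U_V$.
\item\emph{Large links.} Given $V,x,y$, put $\ell=E\delta_V(x,y)+E$.
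There are at most $\ell$ domains $U_i\pnest V$, each with
$\delta_V(x,\rho^{U_i}_V)\leq\ell$, such that every $U\pnest V$ with
$\delta_U(x,y)\geq E$ is nested in one of them.
\item\emph{Partial realization.} Given pairwise orthogonal $U_i$ and
points $p_i\in\pi_{U_i}(X)$, some $x\in X$ has
$\delta_{U_i}(x,p_i)\leq E$ for all $i$, and
$\delta_V(x,\rho^{U_i}_V)\leq E$ whenever $\rho^{U_i}_V$ is defined.
\item\emph{Uniqueness.} For each $r$, the pairs $x,y$ with
$\delta_U(x,y)\leq r$ for all $U$ are at uniformly bounded distance.
\end{enumerate}
\end{definition}

A \emph{relative HHG structure} on a finitely generated group $G$ is
such a structure for a word metric, together with an action of $G$ on
$\mathfrak S$. The action must have finitely many orbits and preserve
$\nest$, $\perp$, and the set of peripheral domains. It must lift to
an action on $\coprod\cC U$ by isometries $\cC U\to\cC(gU)$, for which
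the $\pi_U$ and $\rho^U_V$ are equivariant up to uniformly bounded
error. If no domain is peripheral then $G$ is an \emph{HHG}. It is
\emph{colorable} if $G$ permutes the parts of a finite partition of
$\mathfrak S$ into sets of pairwise transverse domains.

We will use a standard criterion for hyperbolicity, due to Masur and
Schleimer and to Bowditch.

\begin{theorem}[{\cite[Proposition~3.1]{Bow14}}]\label{thm:guess}
Suppose that each pair of vertices $x,y$ of a connected graph is
assigned a connected subgraph $L(x,y)$ containing them. Suppose that
$L(x,y)$ has diameter at most $h$ when $x,y$ are equal or adjacent,
and that $L(x,y)$ always lies in the $h$--neighborhood of
$L(x,z)\cup L(z,y)$. Then the graph is hyperbolic, and $L(x,y)$ is
Hausdorff close to every geodesic from $x$ to $y$, with constants
depending only on $h$.
\end{theorem}

\section{Coordinate spaces for parabolic subgroups}\label{sec:spaces}
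\subsection{Crossing walls}
Let $\cO$ be the ring generated by $1$ and the algebraic integers
$\form{e_s}{e_t}$. Additively it is a finitely generated free Abelian
group, so by \ref{R:finite} we may fix an integer $q\geq 1$ such that
$\Theta$ injects into $\cO/q\cO$. All roots lie in $\cO^S$. Call two
roots \emph{congruent} if they have the same image in $(\cO/q\cO)^S$,
and let $N$ be the cardinality of this finite set. For congruent roots
$\alpha,\alpha'$ and any root $\gamma$, the choice of $q$ gives:
\begin{equation}\label{eq:congruent}
\form{\alpha}{\gamma},\form{\alpha'}{\gamma}\in[-2,2]
\implies\form{\alpha}{\gamma}=\form{\alpha'}{\gamma}.
\end{equation}

\begin{lemma}[Crossing Lemma]\label{lem:crossing}
Let $\cA\subset\walls(x,y)$, and let $\cB$ be a set of walls with
$P:=\pc(\cB)\in\cP$. Suppose that every wall of $\cA$ crosses every
wall of $\cB$. Then all but at most $N$ walls of $\cA$ lie in
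$P\times P^\perp$. If $P$ is not affine, all but at most $N$ lie in
$P^\perp$.
\end{lemma}
\begin{proof}
Represent each wall of $\cA$ by its root $\alpha$ with $x\in H_\alpha$
and $y\notin H_\alpha$. At most $N$ of these roots are congruent to no
other. So it suffices to take two distinct congruent ones,
$\alpha$ and $\alpha'$, and show that both walls lie in the stated
subgroup.

Put $\beta:=-\alpha'$ and $v:=\alpha+\beta$. The points $x,y$ show
that neither of $H_\alpha,H_\beta$ contains the other, so
$\form{\alpha}{\alpha'}>-2$ by \ref{R:nested}. Then
\eqref{eq:congruent} with $\gamma=\alpha$ forces
$\form{\alpha}{\alpha'}\geq2$. Therefore
\[\form{v}{\alpha}=\form{v}{\beta}\leq0,\qquad
\form{v}{\gamma}=0\quad\text{for all }r_\gamma\in\cB,\]
where the second assertion follows from \ref{R:nested} and
\eqref{eq:congruent}.

Since $H_\alpha\neq H_{\alpha'}$, after possibly exchanging $\alpha$
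and $\alpha'$ there is $w\in W$ with $w\alpha>0$ and $w\beta>0$. There
are finitely many positive roots of bounded height, so we can choose
such a $w$ minimizing $\height(wv)$. Translating everything by $w$,
assume $w=1$. Then
\[\form{v}{e_s}\leq0\quad\text{for all }s\in S.\]
Indeed, we know this if $e_s\in\{\alpha,\beta\}$. Otherwise $s\alpha$
and $s\beta$ are positive, so
$\height(v)\leq\height(sv)=\height(v)-\form{v}{e_s}$. It follows that
every root orthogonal to $v$ is supported in
$J:=\{s\in S\mid\form{v}{e_s}=0\}$. Hence $P\leq W_J$, and so
$P\leq W_T$ for an infinite irreducible factor $W_T$ of $W_J$.

Write $v=u+u'$ with $u\in\R^T$ and $u'\in\R^{S\smallsetminus T}$. Both
have nonnegative coefficients, so
$\form{u}{e_t}=-\form{u'}{e_t}\geq0$ for $t\in T$. The least
eigenvalue $\lambda$ of the Gram matrix of $T$ is nonpositive, because
$W_T$ is infinite. By Perron--Frobenius it has an eigenvector $(z_t)$
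with positive entries. Then
\[0\leq\sum_{t\in T}z_t\form{u}{e_t}=\lambda\sum_{t\in T}z_tu_t\leq0.\]
Thus $\form{u'}{e_t}=0$ for all $t\in T$, which says that $u'$ is
supported in $T^\perp$. Moreover, $u=0$ or $\lambda=0$. The supports
of the positive roots $\alpha,\beta$ lie in that of $v$. So if $u=0$
then $r_\alpha,r_\beta\in W_{T^\perp}\leq P^\perp$. If $\lambda=0$
then $W_T$ is affine, so it equals its infinite parabolic subgroup
$P$, and $r_\alpha,r_\beta\in W_{T\cup T^\perp}=P\times P^\perp$.
\end{proof}

\subsection{The spaces}
Let $P\in\cP$. For a finite set of walls $\cA$, let $\|\cA\|_P$ be the
least number of proper parabolic subgroups of $P$ whose union contains
$\cA\cap P$. This quantity is monotone, subadditive, and at most
$|\cA\cap P|$. It is at least 2 exactly when $\pc(\cA\cap P)=P$.
Define a pseudometric on $W$ and a constant by
\[c_P(x,y):=\|\walls(x,y)\|_P,\qquad K:=2N+2.\]

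If $P$ is not affine, let $\cC P$ be the graph with vertex set $W$ in
which distinct $x,y$ are adjacent when $c_P(x,y)\leq K$. It contains
the Cayley graph. Let $\pi_P$ be the identity on $W$. Left
multiplication by $g$ is an isomorphism $\cC P\to\cC(gPg^{-1})$.

If $P=W_T$ is affine, let $\cC P:=\mathbb{E}_T$. The normalizer
$W_{T\cup T^\perp}$ acts on it through the factor $W_T$. Fix
$o\in\mathbb{E}_T$ and put $\pi_P(x):=\bar x\cdot o$, where $\bar x$
is the gate of $x$ in $W_{T\cup T^\perp}$. This map is equivariant
under the normalizer, so the definition extends equivariantly to
conjugates. Explicitly, $\cC(wPw^{-1})$ is the component
$[w,\mathbb{E}_T]$ of $W\times_{W_{T\cup T^\perp}}\mathbb{E}_T$, with
projection $x\mapsto[w,\pi_P(w^{-1}x)]$. The word distance between the
$W_T$--components of $\bar x$ and $\bar y$ is $|\walls(x,y)\cap P|$,
which lies between $c_P(x,y)$ and $Dc_P(x,y)$.

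Write $\delta_P$ for the metric of $\cC P$. Each of the finitely many
actions of an affine $W_T$ on $\mathbb{E}_T$ is proper and cocompact.
So, after scaling down the metrics on the $\mathbb{E}_T$, the
following hold for all $P\in\cP$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C:small} If $c_P(x,y)\leq K$ then $\delta_P(x,y)\leq1$. In
particular, $\pi_P$ is 1--Lipschitz.
\item\label{C:dense} The image of $\pi_P$ is 1--dense.
\item\label{C:proper} A bound on $\delta_P(x,y)$ gives a bound on
$c_P(x,y)$ that does not depend on $P$.
\end{enumerate}

\begin{proposition}\label{prop:hyperbolic}
For nonaffine $P\in\cP$ the graphs $\cC P$ are uniformly hyperbolic,
and $[x,y]$ is uniformly Hausdorff close in $\cC P$ to every geodesic
of $\cC P$ from $x$ to $y$.
\end{proposition}
\begin{proof}
Write $(x_1x_2|x_3x_4)$ for the set of walls separating $\{x_1,x_2\}$
from $\{x_3,x_4\}$. Each of them crosses each wall of
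$(x_1x_3|x_2x_4)$. Since $P\cap P^\perp=1$, the Crossing Lemma gives
\begin{equation}\label{eq:four}
\|(x_1x_2|x_3x_4)\|_P\leq N\quad\text{or}\quad
\|(x_1x_3|x_2x_4)\|_P\leq1.
\end{equation}

Apply Theorem~\ref{thm:guess} to the subgraphs spanned by the sets
$[x,y]$. If $p,p'\in[x,y]$ then $\walls(p,p')\subset\walls(x,y)$, so
$[x,y]$ spans a complete graph when $x$ and $y$ are adjacent. It
remains to show that each $p\in[x,y]$ is within distance 1 of
$[x,z]\cup[z,y]$.

By \eqref{eq:four}, after possibly exchanging $x$ and $y$, we have
$\|(py|xz)\|_P\leq N$. Let $u\in[x,z]$. A wall separating $p$ from $u$
has at least one of $x,z$ on the side of $u$. If it has both, then $y$
is on the side of $p$. Hence
\[\walls(p,u)\subset(py|xz)\cup(px|zu)\cup(pz|xu).\]
Move $u$ along a word geodesic from $x$ to $z$. The set $(px|zu)$
starts empty and changes by at most one wall at each step. Stop as
soon as $\|(px|zu)\|_P=N+1$ or $u=z$. Then $\|(pz|xu)\|_P\leq1$, by
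\eqref{eq:four} in the first case and because this set is empty in the
second. So $c_P(p,u)\leq N+(N+1)+1=K$.
\end{proof}

\subsection{Product regions}
\begin{lemma}\label{lem:regions}
There is a constant $\Delta$ such that the following hold for all
$P,Q\in\cP$ and $x,y\in W$.
\begin{enumerate}
\item\label{reg:bounded} If $Q\not\leq P$ and $Q\not\leq P^\perp$,
then $\pi_Q(R_P)$ has diameter at most 1.
\item\label{reg:few} If $c_P(x,y)\geq2$, then at most $N$ walls
separate $\{x,y\}$ from $R_P$.
\item\label{reg:behrstock} $\min\{\delta_P(x,R_Q),\delta_Q(x,R_P)\}\leq1$.
\item\label{reg:bgi} If $Q$ is not affine and $\delta_P(x,y)>1$, then
every geodesic of $\cC Q$ from $x$ to $y$ has a vertex within $\Delta$
of $\pi_Q(R_P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{reg:bounded} Since $Q$ is irreducible, $Q\cap(P\times P^\perp)$
is a proper parabolic subgroup of $Q$. It contains every wall of $Q$
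that cuts $R_P$. Apply \ref{C:small}.

\eqref{reg:few} Let $\cA$ be the set of these walls, and let
$\cB:=\walls(x,y)\cap P$, so $\pc(\cB)=P$. Each wall of $\cB$ cuts
both $\{x,y\}$ and $R_P$, so it crosses each wall of $\cA$. No wall of
$\cA$ cuts $R_P$, so none lies in $P\times P^\perp$. As
$\cA\subset\walls(x,w)$ for any $w\in R_P$, the Crossing Lemma gives
$|\cA|\leq N$.

\eqref{reg:behrstock} Let $x_P$ and $x_Q$ be the gates of $x$ in $R_P$
and $R_Q$. No wall of $Q$ separates $x$ from $x_Q$, so every wall of
$\walls(x,x_P)\cap Q$ separates $\{x,x_Q\}$ from $R_P$. By
\eqref{reg:few}, either $c_P(x,x_Q)\leq1$ or $c_Q(x,x_P)\leq N$. Apply
\ref{C:small}.

\eqref{reg:bgi} By \ref{C:small}, $c_P(x,y)>K\geq4$. So a word
geodesic from $x$ to $y$ has a vertex $p$ with $c_P(x,p)=2$ and
$c_P(p,y)\geq2$. A wall separating $p$ from $R_P$ separates $\{x,p\}$
or $\{p,y\}$ from $R_P$. By \eqref{reg:few}, at most $2N$ walls
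separate $p$ from its gate in $R_P$, so $\delta_Q(p,R_P)\leq1$. Now
apply Proposition~\ref{prop:hyperbolic}.
\end{proof}

\section{Relative HHG structures}\label{sec:structure}
A \emph{splitting} is a choice, for every affine $P\in\cP$, of an
orthogonal decomposition of the space of translations of $\cC P$ into
nonzero subspaces. It expresses $\cC P$ as a product of one or more
Euclidean \emph{factors}. If $P$ is not affine, we regard $\cC P$ as
its own only factor.

\begin{theorem}\label{thm:general}
Let $G\leq W$ be a finite index subgroup that preserves a splitting.
Then $G$ has a relative HHG structure whose peripheral domains are the
Euclidean factors of dimension at least 2.
\end{theorem}

Theorem~\ref{thm:relative} is the case in which $G=W$ and every
$\cC P$ has one factor. All of the theorems are trivial for finite
$W$, so assume that $W$ is infinite.

\subsection{Defining the structure}
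An \emph{atom} $a$ is a subgroup $P_a\in\cP$ together with a factor
$\cC a$ of $\cC P_a$. We say that $a$ lies \emph{over} $P_a$. Let
$\pi_a$ be $\pi_{P_a}$ followed by the projection to this factor, so
$\delta_a(x,y)\leq\delta_{P_a}(x,y)$. Define:
\begin{itemize}
\item $a\nest b$ if $a=b$ or $P_a\lneq P_b$;
\item $a\perp b$ if $P_a$ and $P_b$ commute, or if $P_a=P_b$ and
$a\neq b$.
\end{itemize}
If $a\pnest b$ then $P_b$ is not affine, so $b$ is the only atom over
$P_b$. It follows that $a\nest b\perp c$ implies $a\perp c$. No atom
is orthogonal to itself.

A \emph{domain} is a nonempty set of pairwise orthogonal atoms, and we
identify $a$ with $\{a\}$. If a domain has more than one atom, its
coordinate space is a point. Put $U\nest V$ if each atom of $U$ is
nested in an atom of $V$. Put $U\perp V$ if each atom of $U$ is
orthogonal to each atom of $V$. Finally, put
\[R_U:=\bigcap_{a\in U}R_{P_a},\qquad\rho^U_V:=\pi_V(R_U).\]
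Euclidean atoms are $\nest$--minimal domains. Declare those of
dimension at least 2 to be peripheral. All other coordinate spaces are
uniformly hyperbolic, by Proposition~\ref{prop:hyperbolic}.

A given $w\in W$ lies in $R_a$ for at most $M:=|S|2^{|S|}$ atoms $a$.
Together with Lemma~\ref{lem:helly}, this gives:

\begin{lemma}\label{lem:compatible}
If any two members of a set of atoms are nested or orthogonal, then
the set has at most $M$ members, and their regions $R_a$ have a common
point.\qed
\end{lemma}

The next lemma provides both the top domain and the containers.

\begin{lemma}\label{lem:maximal}
Let $\mathfrak A$ be the set of all atoms, or the set of atoms nested
in a domain $V$ and orthogonal to a domain $U$. If
$\mathfrak A\neq\emptyset$, then its maximal elements form a domain in
which every member of $\mathfrak A$ is nested.
\end{lemma}
\begin{proof}
Ranks are bounded, so every member is nested in a maximal one. Suppose
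that distinct maximal elements $a,b$ are not orthogonal. Then $P_a$
and $P_b$ do not commute and neither contains the other. They lie in
the same irreducible factor of $P:=\pc(P_a\cup P_b)$, so $P\in\cP$.
Since $P$ properly contains both, it is not affine, and the unique
atom $c$ over $P$ satisfies $a,b\pnest c$. We get a contradiction by
showing $c\in\mathfrak A$, which needs proof only in the second case.

The atoms $a,b$ are not orthogonal, so they are nested in the same
atom $v\in V$. Then $P\leq P_v$, so $c\nest v$. Let $u\in U$. We have
$P_u\neq P_a$ because $u\perp b$, and likewise $P_u\neq P_b$. So $P_a$
and $P_b$ lie in the parabolic subgroup $P_u^\perp$. Hence so does
$P$, and $c\perp u$.
\end{proof}

\subsection{Verifying the axioms}
We first take $X=W$. Each axiom will hold for all sufficiently large
$E$.

\subsubsection{Projections} These are \ref{C:small} and \ref{C:dense}.

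\subsubsection{Nesting, orthogonality, and containers}
Distinct atoms of a domain are not nested, so $\nest$ is a partial
order on domains. The orthogonality axiom is inherited from atoms.
Lemma~\ref{lem:maximal} gives a greatest domain. It also gives a
container $Y\nest V$ for $U\pnest V$. We have $Y\neq V$ because
$Y\perp U$.

\subsubsection{Finite complexity}
Any two atoms occurring in a chain of domains are nested or
orthogonal. By Lemma~\ref{lem:compatible}, the chain has at most $2^M$
members.

\subsubsection{Consistency}
If $U\nest V$ then $R_U\cap R_V\neq\emptyset$, by
Lemma~\ref{lem:compatible}. So $\rho^U_Y$ and $\rho^V_Y$ are nonempty
and intersect. The diameter bound needs proof only when the target is
an atom $b$. If $U\pnest b$ or $U\pitchfork b$, then some $a\in U$ has
$a\not\perp b$, and also $b\not\nest a$. Hence $P_b\not\leq P_a^\perp$
and $P_b\not\leq P_a$, so Lemma~\ref{lem:regions}\eqref{reg:bounded}
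applies. The inequality for transverse domains is trivial unless both
are atoms, and then it is
Lemma~\ref{lem:regions}\eqref{reg:behrstock}.

\subsubsection{Bounded geodesic image}
This is trivial unless both domains are atoms, and then it is
Lemma~\ref{lem:regions}\eqref{reg:bgi}.

\subsubsection{Large links}
Only atoms can have $\delta_U(x,y)\geq E$. So if $V$ has more than one
atom, take the $U_i$ to be its atoms. If $V$ is a Euclidean atom there
is nothing to prove. Let $V$ be the atom over a nonaffine $Q$, and let
$x=x_0,\dots,x_n=y$ be a geodesic in $\cC Q$. Cover each
$\walls(x_{i-1},x_i)\cap Q$ by at most $K$ proper parabolic subgroups
of $Q$. Let $\mathfrak L$ be the set of atoms over the infinite
irreducible factors of these subgroups. Then
$|\mathfrak L|\leq K|S|n$, and every member of $\mathfrak L$ is
properly nested in $V$.

Suppose $a\pnest V$ and $\delta_a(x,y)\geq E>2\Delta+5$. Put $P:=P_a$.
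By Lemma~\ref{lem:regions}\eqref{reg:bgi} there are a first vertex
$x_j$ and a last vertex $x_k$ within $\Delta$ of $\pi_Q(R_P)$. The
same statement gives $\delta_P(x,x_{j-1})\leq1$ if $j>0$, and
$\delta_P(x_{k+1},y)\leq1$ if $k<n$. By
Lemma~\ref{lem:regions}\eqref{reg:bounded}, $k-j\leq2\Delta+1$. So one
of the at most $2\Delta+3$ remaining edges has
$\delta_P(x_{i-1},x_i)>1$, and hence $c_P(x_{i-1},x_i)>K$. The
subgroups chosen for this edge therefore cannot all meet $P$ in proper
subgroups of $P$. One of them contains $P$, so $a$ is nested in a
member of $\mathfrak L$.

Keep only those $b\in\mathfrak L$ in which some such $a$ is nested.
For these, $\rho^b_V$ meets $\rho^a_V$, so
$\delta_V(x,\rho^b_V)\leq n+\Delta+1$.

\subsubsection{Partial realization}
The union $U$ of the $U_i$ is a domain. Pick $w\in R_U$, and let $P$
range over the pairwise commuting subgroups $\{P_a\mid a\in U\}$.
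Those $U_i$ that are atoms over $P$ are distinct factors of $\cC P$.
By \ref{C:dense}, some $y_P\in W$ has $\delta_{U_i}(y_P,p_i)\leq1$ for
all of them. Let $g_Pw$ be the gate of $y_P$ in the residue $Pw$, and
put $x:=(\prod_Pg_P)w$.

Both $x$ and $g_Pw$ lie in the residue $P^\perp g_Pw\subset R_P$,
which no wall of $P$ cuts. So $c_P(x,y_P)=0$, and \ref{C:small} gives
$\delta_{U_i}(x,p_i)\leq2$ for all $i$. Also
$x\in R_U\subset R_{U_i}$, so $\pi_V(x)\in\rho^{U_i}_V$ for all $V$.

\subsubsection{Uniqueness}
If $\delta_a(x,y)\leq r$ for all atoms, then $\delta_P(x,y)\leq|S|r$
for all $P\in\cP$. By \ref{C:proper}, $c_P(x,y)\leq r'$ for some
$r'\geq2$ depending only on $r$. We claim that
$|\walls(x,y)\cap Q|\leq D(r')^{\rank Q}$ for every parabolic subgroup
$Q$. This is clear if $Q$ is finite. Otherwise $Q$ is reducible or
belongs to $\cP$. In either case $\walls(x,y)\cap Q$ is covered by at
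most $r'$ parabolic subgroups of smaller rank, and the claim follows
by induction. Taking $Q=W$ bounds $d(x,y)$.

\subsection{Verifying equivariance}
The group $W$ acts isometrically on $\coprod_P\cC P$, with
$\pi_{gPg^{-1}}(gx)=g\pi_P(x)$ and $R_{gPg^{-1}}=gR_P$. Since $G$
preserves the splitting, it acts on the domains and their coordinate
spaces, and it preserves all of the data exactly. Every $R_U$ is
nonempty, each point of $W$ lies in at most $2^M$ of them, and $G$ has
finitely many orbits in $W$. So there are finitely many orbits of
domains. Finally, $G\hookrightarrow W$ is an equivariant
quasiisometry, so restricting the projections to $G$ changes only the
constants. This proves Theorem~\ref{thm:general}, and with it
Theorem~\ref{thm:relative}.\qed

\section{Splitting the affine coordinate spaces}\label{sec:split}
To specify a $G$--invariant splitting, it suffices to choose one
affine $P$ in each $G$--orbit, decompose $\cC P$ invariantly under
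$G\cap(P\times P^\perp)$, and translate.

\begin{proof}[Proof of Theorem~\ref{thm:virtual}]
Let $G$ be the kernel of the action of $W$ on the finite set
$(\cO/q\cO)^S$. Suppose that $g\in G$ normalizes an affine $P\in\cP$.
We claim that $g$ acts on $\cC P$ by a translation. As $G$ is normal,
we may assume $P=W_T$. For $s\in T$, the root $ge_s\in\R^T$ is
congruent to $e_s$. The form is positive semidefinite on $\R^T$, so
its values on roots there lie in $[-2,2]$. By \eqref{eq:congruent},
$\form{ge_s-e_s}{e_t}=0$ for all $t\in T$. Thus $g$ acts trivially on
$\R^T$ modulo the radical, as claimed.

Hence there is a $G$--invariant splitting in which all Euclidean
factors are lines, and Theorem~\ref{thm:general} makes $G$ an HHG.
Color each domain by its $G$--orbit. A domain is not properly nested
in a translate of itself, by finite complexity. Suppose $U\perp gU$,
and take $a\in U$, so $a\perp ga$. By Lemma~\ref{lem:helly}, one
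element conjugates both $P_a$ and $gP_ag^{-1}$ to special subgroups.
These are equal by Theorem~\ref{thm:deodhar}. So $g$ normalizes $P_a$,
and then $ga=a$, by the claim if $P_a$ is affine and trivially if not.
This contradicts $a\perp ga$. Thus distinct domains of the same color
are transverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
If $W_T$ is hyperoctahedral, split $\mathbb{E}_T$ along a basis that
the point group permutes up to sign. This decomposition is invariant
under $W_T\times W_{T^\perp}$. Leave the other $\mathbb{E}_T$ unsplit,
and apply Theorem~\ref{thm:general} with $G=W$.
\end{proof}

A \emph{median} on a set is a symmetric ternary operation $m$ with
\[m(x,x,y)=x,\qquad m(m(x,w,y),w,z)=m(x,w,m(y,w,z)).\]
About a \emph{coarse median} $\mu$ on $W$ \cite{Bow13} we need only
that it is coarsely Lipschitz and satisfies these conditions up to
uniformly bounded error. It is \emph{coarsely equivariant} if
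$d(g\mu(x,y,z),\mu(gx,gy,gz))$ is uniformly bounded.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Lemma~\ref{lem:types} and the list of affine diagrams give
(3)$\iff$(4), and Theorem~\ref{thm:refined} gives (3)$\implies$(1). By
\cite[Theorem~7.3]{BHS19}, an HHG has a coarse median $\mu$ for which
each $\pi_U(\mu(x,y,z))$ is uniformly close to a center of the
triangle on $\pi_U(x),\pi_U(y),\pi_U(z)$. Equivariance of the
projections and the uniqueness axiom make it coarsely equivariant. So
(1)$\implies$(2).

For (2)$\implies$(3), let $\mu$ be a coarsely equivariant coarse
median on $W$, and let $W_T$ be irreducible affine, with translation
subgroup $\Lambda$. Let $\Gamma$ be a finite generating set of
$\Lambda\times W_{T^\perp}$, and let $Z$ be the centralizer of
$\Gamma$. An element of $Z$ normalizes $\pc(\Lambda)=W_T$, so it lies
in $W_T\times W_{T^\perp}$, and its second coordinate is central in
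$W_{T^\perp}$. The center of $W_{T^\perp}$ is finite, since infinite
irreducible factors are centerless by Theorem~\ref{thm:deodhar}. So
$Z$ lies in a bounded neighborhood of $W_T$.

We now use the argument of \cite[Lemma~2.15]{FLS}. Each $g\in\Gamma$
has finitely many $W_T$--conjugates, so $d(x,gx)$ is bounded for
$x\in W_T$. For $p\in\mu(W_T,W_T,W_T)$, coarse equivariance and the
Lipschitz condition then bound $d(p,gp)$. Hence the tuple
$(p^{-1}gp)_{g\in\Gamma}$ takes only finitely many values. This tuple
determines the coset $Zp$. So $\mu(W_T,W_T,W_T)$ lies in a bounded
neighborhood of $Z$, and thus of $W_T$.

The subgroup $W_T$ is isometrically embedded in $W$ and equivariantly
quasiisometric to $\mathbb{E}_T\cong\R^n$. Therefore $\mu$ induces a
coarsely Lipschitz ternary operation $\nu$ on $\R^n$ that, up to
uniformly bounded error, is a median and commutes with $W_T$. Every
translation is uniformly close to one in $\Lambda$. So $\nu$ also
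commutes, up to uniformly bounded error, with all translations, and
hence with the point group. For a nonprincipal ultrafilter $\omega$,
\[m(x,y,z):=\lim_{k\to\omega}\tfrac1k\,\nu(kx,ky,kz)\]
is a Lipschitz median on $\R^n$ that commutes exactly with all
translations and with the point group. By
Proposition~\ref{prop:median}, the point group permutes the lines
spanned by some basis. It permutes unit vectors on these lines up to
sign, so $W_T$ is hyperoctahedral.
\end{proof}

\section*{AI Use}
This article, including its proofs, was produced by Claude, an AI
system made by Anthropic. It has not been refereed.

\appendix
\section{Translation invariant medians}\label{sec:median}
For a median $m$, the \emph{interval} $I(a,b)$ is the image of
$m(a,b,\cdot)$. A set is \emph{$m$--convex} if it contains the
interval between any two of its points. A \emph{halfspace} is an
$m$--convex set with $m$--convex complement. Halfspaces \emph{cross}
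if the partitions they define do. The \emph{rank} is the supremum of
the $k$ for which there is a subalgebra isomorphic to $\{0,1\}^k$. We
use these standard facts, see \cite[Sections~4--6]{Bow13} and
\cite{vdV}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M:lattice} $I(a,b)$ is a distributive lattice under
$x\wedge y=m(x,y,a)$ and $x\vee y=m(x,y,b)$.
\item\label{M:separate} Disjoint $m$--convex sets are separated by a
halfspace.
\item\label{M:rank} If the rank is at most $n$, then no $n+1$
halfspaces cross pairwise, and the $m$--convex hull of a set is
obtained by applying $A\mapsto\bigcup_{a,b\in A}I(a,b)$ at most $n$
times.
\end{enumerate}

\begin{proposition}\label{prop:median}
A Lipschitz median $m$ on $\R^n$ that commutes with translations is
the coordinatewise median in some basis. Every linear automorphism of
$m$ permutes the coordinate axes.
\end{proposition}
\begin{proof}
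The first step is standard; compare \cite[Section~7]{Bow13} and
\cite{BBS}. Consider a subalgebra $\{0,1\}^k$ with opposite corners
$a,b$, and let $a_1,\dots,a_k$ be the neighbors of $a$. By
\ref{M:lattice}, the continuous map $(x_i)\mapsto\bigvee_ix_i$ from
$\prod_iI(a,a_i)$ to $I(a,b)$ is injective, since
$x_i=a_i\wedge\bigvee_jx_j$. Each $I(a,a_i)$ is a continuous image of
$\R^n$ with more than one point, so it contains an arc. Thus $[0,1]^k$
embeds in $\R^n$, and the rank is at most $n$. The Lipschitz condition
bounds the diameter of any interval $I(x,y)$ by a fixed multiple of
$|x-y|$, so small balls have small hulls, by \ref{M:rank}. Hence,
given $x\neq y$, \ref{M:separate} provides a halfspace $H$ that
contains a neighborhood of $x$ and misses a neighborhood of $y$.

We claim that every $u\in\R^n$ satisfies
\begin{equation}\label{eq:monotone}
H+u\subset H\quad\text{or}\quad H-u\subset H.
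\end{equation}
Put $v:=u/(k\cdot n!)$ for a large integer $k$. The halfspaces $H+jv$,
for $0\leq j\leq n$, all contain $x$ and miss $y$. By \ref{M:rank},
two of them do not cross, so one of the two contains the other. Thus
\eqref{eq:monotone} holds for some $jv$ with $1\leq j\leq n$, and
hence for its integer multiple $u$.

By \eqref{eq:monotone}, if $p+u$ and $p-u$ lie in $H$ then so does
$p$. So the closure of $H$ is convex in the usual sense. It misses
$y$, so some linear functional $f$ has $f(y)<c:=\inf_Hf\leq f(x)$. If
$f(u)>0$ then $H-u\not\subset H$, so $H+u\subset H$. Therefore
$\{f>c\}\subset H\subset\{f\geq c\}$. Translating $H$ gives a
halfspace between $\{f>t\}$ and $\{f\geq t\}$ for every $t\in\R$. The
median of three points lies on the same side of a halfspace as the
majority of them. It follows that $f(m(p_1,p_2,p_3))$ is always the
middle one of the three values $f(p_i)$.

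We have shown that the linear functionals with this last property
separate points. So they include a basis of the dual space, and in
these coordinates $m$ is the coordinatewise median. The box $I(0,v)$
lies in a line exactly when $v$ lies on a coordinate axis, which gives
the second assertion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} P.~Azuelos and M.~Hagen, \emph{Periodic quasiflats in
hierarchically hyperbolic spaces}, preprint, arXiv:2608.01513.

\bibitem{BHS17} J.~Behrstock, M.~F. Hagen, and A.~Sisto,
\emph{Hierarchically hyperbolic spaces, I: Curve complexes for cubical
groups}, Geom. Topol. \textbf{21} (2017), 1731--1804.

\bibitem{BHS19} J.~Behrstock, M.~F. Hagen, and A.~Sisto,
\emph{Hierarchically hyperbolic spaces II: Combination theorems and
the distance formula}, Pacific J. Math. \textbf{299} (2019), 257--338.

\bibitem{BR} D.~Berlyne and J.~Russell, \emph{Hierarchical
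hyperbolicity of graph products}, Groups Geom. Dyn. \textbf{16}
(2022), 523--580.

\bibitem{BBS} M.~Bestvina, K.~Bromberg, and M.~Sageev,
\emph{Topological median algebra structures on ER homology manifolds
I: local cubulation}, preprint, arXiv:2512.09875.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of
Coxeter groups}, Grad. Texts in Math., vol.~231, Springer, 2005.

\bibitem{Bow13} B.~H. Bowditch, \emph{Coarse median spaces and
groups}, Pacific J. Math. \textbf{261} (2013), 53--93.

\bibitem{Bow14} B.~H. Bowditch, \emph{Uniform hyperbolicity of the
curve graphs}, Pacific J. Math. \textbf{269} (2014), 269--280.

\bibitem{BH} B.~Brink and R.~B. Howlett, \emph{A finiteness property
and an automatic structure for Coxeter groups}, Math. Ann.
\textbf{296} (1993), 179--190.

\bibitem{Cap} P.-E. Caprace, \emph{Conjugacy of 2-spherical subgroups
of Coxeter groups and parallel walls}, Algebr. Geom. Topol.
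\textbf{6} (2006), 1987--2029.

\bibitem{CM} P.-E. Caprace and T.~Marquis, \emph{Open subgroups of
locally compact Kac-Moody groups}, Math. Z. \textbf{274} (2013),
291--313.

\bibitem{CMR} P.-E. Caprace, T.~Marquis, and C.~D. Reid,
\emph{Locally normal subgroups and ends of locally compact Kac-Moody
groups}, M\"unster J. Math. \textbf{15} (2022), 473--498.

\bibitem{CCT} C.~H. Cashen, M.~Chu, and J.~Tao, \emph{Hierarchical
hyperbolicity of Coxeter groups}, preprint, arXiv:2611.17426.

\bibitem{CCTmodels} C.~H. Cashen, M.~Chu, and J.~Tao,
\emph{Hyperbolic models and stability recognition for Coxeter groups},
preprint, arXiv:2608.17036.

\bibitem{Davis} M.~W. Davis, \emph{The geometry and topology of
Coxeter groups}, Princeton University Press, 2008.

\bibitem{Deo} V.~V. Deodhar, \emph{On the root system of a Coxeter
group}, Comm. Algebra \textbf{10} (1982), 611--630.

\bibitem{DJ} A.~Dranishnikov and T.~Januszkiewicz, \emph{Every Coxeter
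group acts amenably on a compact space}, Topology Proc. \textbf{24}
(1999), 135--141.

\bibitem{Dyer} M.~J. Dyer, \emph{Imaginary cone and reflection
subgroups of Coxeter groups}, arXiv:1210.5206.

\bibitem{FLS} E.~Fioravanti, I.~Levcovitz, and M.~Sageev,
\emph{Coarse cubical rigidity}, J. Topol. \textbf{17} (2024), e12353.

\bibitem{Fu} X.~Fu, \emph{Coxeter groups, imaginary cones and
dominance}, Pacific J. Math. \textbf{262} (2013), 339--363.

\bibitem{Gen} A.~Genevois, \emph{Hyperbolicities in CAT(0) cube
complexes}, Enseign. Math. \textbf{65} (2019), 33--100.

\bibitem{HagCrystal} M.~F. Hagen, \emph{Cocompactly cubulated
crystallographic groups}, J. Lond. Math. Soc. (2) \textbf{90} (2014),
140--166.

\bibitem{Hag} M.~F. Hagen, \emph{Weak hyperbolicity of cube complexes
and quasi-arboreal groups}, J. Topol. \textbf{7} (2014), 385--418.

\bibitem{Hum} J.~E. Humphreys, \emph{Reflection groups and Coxeter
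groups}, Cambridge University Press, 1990.

\bibitem{Kac} V.~G. Kac, \emph{Infinite dimensional Lie algebras},
third ed., Cambridge University Press, 1990.

\bibitem{PS} H.~Petyt and D.~Spriano, \emph{Unbounded domains in
hierarchically hyperbolic groups}, Groups Geom. Dyn. \textbf{17}
(2023), 479--500.

\bibitem{vdV} M.~L.~J. van de Vel, \emph{Theory of convex structures},
North-Holland, 1993.
\end{thebibliography}
\end{document}
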